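\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Ss}{\mathrm{SS}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\rH}{\mathrm{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Supports and higher discriminants for quiver flag maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

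\begin{document}

\begin{abstract}
We prove that a rigid orbit in the representation space of a quiver is a support of an equivariant projective map if and only if it is a higher discriminant. Hence the canonical basis element of a rigid preprojective module occurs in a monomial exactly when the module has a flag of the corresponding type. We prove the same criterion at conical orbits of arbitrary groups, and show that it fails for a monomial in type $D_7$.
\end{abstract}

\maketitle

\section{Introduction}

Support theorems, beginning with that of Ng\^o \cite{Ngo}, usually exclude subvarieties from the Decomposition Theorem for a projective map. The most general one, due to Migliorini and Shende \cite{MS}, says that every support is a component of a higher discriminant, a locus which can be read off from the derivative of the map. Proving that a candidate does occur is a different problem, and the converse of their theorem fails already for $t\mapsto t^2$.

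For Lusztig's quiver flag maps \cite{Lus}, this is the problem of deciding which canonical basis elements occur in a monomial in the Chevalley generators. Equivalently, one asks for the weights of the simple modules over quiver Hecke algebras. Fang and Reineke \cite{FR} treated the monomial describing linear degenerations of flag varieties, over the locus where this family is flat with irreducible fibres (see also \cite{Bi}). Their argument is algebraic, and they suggested looking for a geometric one using preprojective varieties.

Our main result, Theorem \ref{thm:rigid}, is a converse to the theorem of Migliorini and Shende. It holds for every quiver and every equivariant projective map from a smooth variety, at all orbits whose conormal variety contains a rigid module over the preprojective algebra. For monomials it says that the canonical basis element of a rigid module occurs if and only if the module has a flag of the given type. This determines the weights of the corresponding simple quiver Hecke modules, among them those of all cluster monomials (Section \ref{subsec:weights}).

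Theorem \ref{thm:conical} is a second converse, for arbitrary groups, at orbits whose normal slice is contracted by a suitable one-parameter subgroup. It determines the supports of all equivariant projective maps from smooth varieties to the nilpotent cone of $\mathfrak{gl}_n$, and explains why all Motzkin paths occur in \cite{FR} (Sections \ref{subsec:nilp} and \ref{subsec:motzkin}). Some hypothesis on the orbit is necessary even for monomials and Dynkin quivers: Theorem \ref{thm:D7} gives a counterexample in type $D_7$.

Both converses rest on a non-vanishing theorem for vanishing cycles (Section \ref{sec:weightone}). If a function has weight one for a torus action, then a fixed critical point gives two Bia\l ynicki-Birula cells in the zero fibre with intersection number one. The use of weight one is inspired by dimensional reduction \cite[Appendix]{Dav}, and the detection of summands by intersection numbers by \cite{dCM}. For rigid orbits we also need to know that only one simple sheaf is characteristic at a rigid module. Droschl recently proved this for equioriented quivers of type $A$ \cite[Theorem 4.2]{Dro}. His argument adapts to all quivers, and we give the adapted version in Section \ref{sec:rigid}.

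We do not solve the support problem for all orbits. In particular, we do not know whether the criterion holds for all monomials and all orbits in type $A$; see Section \ref{subsec:remarks}.

\section{Statement of the main results}

\subsection{Supports and discriminants}\label{subsec:disc}

Let $f:X\to Y$ be a projective map of smooth complex varieties, with $X$ of pure dimension. The complex $\R f_*\Q_X$ is a direct sum of shifted simple perverse sheaves \cite{BBD}, whose supports are the \emph{supports of $f$}. Put
$$\Lambda_f=\{(y,\xi)\in T^*Y\mid \xi\circ df_p=0\text{ for some }p\in f^{-1}(y)\}.$$
This is a closed subset containing the singular support $\Ss(\R f_*\Q_X)$ \cite[Proposition 5.4.4]{KS}. For an irreducible subvariety $S\subset Y$, let $T^*_S$ be the closure of the conormal bundle of its smooth part.

\begin{definition}
A closed irreducible subvariety $S\subset Y$ is a \emph{discriminant} of $f$ if $T^*_S\subset\Lambda_f$.
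\end{definition}

These are the components of codimension $i$ of the higher discriminants $\Delta^i(f)$ of \cite{MS}, for varying $i$. Every component of $\Ss(\R f_*\Q_X)$ is the conormal variety of a discriminant. In particular, every support is a discriminant.

\subsection{Statement of the main results}

Let $Q$ be a finite quiver and $V$ a vector space graded by its vertices. Let $E_V$ be the space of representations of $Q$ on $V$, with its base change group $G_V$. The points $x=(y,\xi)\in E_V\times E_V^*$ such that $\xi$ is conormal to the orbit of $y$ are the modules over the preprojective algebra $\Pi$ with underlying space $V$. By \cite[Lemma 1]{CB},
\begin{equation}\label{eq:CB}
\dim E_V-\dim G_Vx=\tfrac12\dim\Ext^1_\Pi(x,x).
\end{equation}
The module $x$ is \emph{rigid} if this number is zero, that is, if $G_Vx$ is dense in $T^*_\cO$ for $\cO=G_Vy$. In this case we also call the orbit $\cO$ rigid. This is much weaker than asking that $\cO$ be open. For instance, all orbits are rigid in type $A_n$ for $n\leq4$, where $\Pi$ has finite representation type.

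\begin{theorem}\label{thm:rigid}
Let $X$ be smooth, let $f:X\to E_V$ be a $G_V$-equivariant projective map, and let $\cO$ be a rigid orbit. Then a shift of $\IC(\overline\cO)$ is a direct summand of $\R f_*\Q_X$ if and only if $\overline\cO$ is a discriminant of $f$.
\end{theorem}

Suppose that $Q$ has no loops. For sequences $\bi=(i_1,\ldots,i_m)$ of vertices and $\ba\in\mathbb N^m$, a flag of type $(\bi,\ba)$ is a chain $V=V^0\supset\cdots\supset V^m=0$ of graded subspaces such that $V^{k-1}/V^k$ has dimension $a_k$ and lives at the vertex $i_k$. Lusztig's map
$$\pi_{\bi,\ba}:\widetilde\cF_{\bi,\ba}\to E_V$$
is defined on the smooth variety of pairs of a representation and a stable flag. The simple summands of its direct image are the canonical basis elements occurring in the monomial $E_{\bi}^{(\ba)}=E_{i_1}^{(a_1)}\cdots E_{i_m}^{(a_m)}$ \cite{Lus}. For a $\Pi$-module $x$, let $\cF_{\bi,\ba}(x)$ be the variety of flags of submodules of type $(\bi,\ba)$.

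\begin{corollary}\label{cor:monomial}
Let $x=(y,\xi)$ be a rigid nilpotent $\Pi$-module. Then $\IC(\overline{G_Vy})$ is a canonical basis element $b_x$, and $b_x$ occurs in $E_\bi^{(\ba)}$ if and only if $\cF_{\bi,\ba}(x)\neq\emptyset$.
\end{corollary}

If $\C^*$ acts linearly on a vector space, we say that a linear form $\xi$ has \emph{weight one} if $\xi(t\cdot v)=t\,\xi(v)$ for all $t$ and $v$.

\begin{theorem}\label{thm:conical}
Let a connected linear algebraic group $G$ act linearly on $E$. Let $X$ be smooth, let $f:X\to E$ be equivariant and projective, and let $\cO=Gy$. Assume that
\begin{itemize}
\item a one-parameter subgroup of the stabilizer of $y$ acts on $E/\g y$ with positive weights, and
\item there is a form $\xi$ of weight one on $E/\g y$ such that $(y,\xi)\notin T^*_S$ for all discriminants $S\neq\overline\cO$.
\end{itemize}
Then the following are equivalent:
\begin{enumerate}
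\item $\overline\cO$ is a support of $f$;
\item $\overline\cO$ is a discriminant of $f$;
\item $(y,\xi)\in\Lambda_f$.
\end{enumerate}
\end{theorem}

If all weights on $E/\g y$ are equal to one, a general $\xi$ satisfies the second assumption.

\begin{theorem}\label{thm:D7}
For every quiver of type $D_7$, there are a map $\pi_{\bi,\ba}$ and an orbit closure which is a discriminant of $\pi_{\bi,\ba}$ but not a support.
\end{theorem}

The first three statements are proved in Section \ref{subsec:proof}, and the last one in Section \ref{sec:D7}.

\subsection{An elementary example}

Let $E=\Hom(\C^3,\C^3)$, and let $X$ consist of the triples $(y,U_1,U_2)$ with $\dim U_i=i$ and $y(U_1)\subset U_2$. This is the smallest family of \cite{FR}. A conormal vector at $y$ is a map $\xi$ with $\xi y=y\xi=0$. It annihilates the derivative at $(y,U_1,U_2)$ exactly when $\mathrm{im}\,\xi\subset U_1$ and $\xi(U_2)=0$, which forces $\mathrm{rank}\,\xi\leq1$.

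If $y$ has rank $r$, a general $\xi$ has rank $3-r$. So only $r=3$ and $r=2$ can give discriminants. Both do: for $r=2$ take $U_1=\ker y$ and $U_2=\mathrm{im}\,y$. By Theorem \ref{thm:rigid}, the closures of these two orbits are the supports.

\section{Vanishing cycles and slices}\label{sec:slices}

For a linear form $\xi$ on a vector space, with kernel $H$, we use the vanishing cycle functor
$$\phi_\xi K=(\R\Gamma_{\{\mathrm{Re}\,\xi\geq0\}}K)|_H.$$
It comes with natural maps $\R\Gamma_HK\to\phi_\xi K\to K|_H$. It preserves perverse sheaves and commutes with proper direct images. The complex $\phi_\xi K$ is supported on points $v$ with $(v,\xi)\in\Ss(K)$; see \cite[8.6, 10.3]{KS}. The functor is also defined on the equivariant derived categories of \cite{BL}, for groups preserving $\xi$.

Let $G$, $E$, $f$ and $\cO=Gy$ be as in the first sentences of Theorem \ref{thm:conical}, and choose a complement $N$ to $\g y$ in $E$. Let $S$ be the open set of all $s\in y+N$ with $\g s+N=E$. The action map $G\times S\to E$ is smooth. Hence $X_S=f^{-1}(S)$ is smooth, of dimension $\dim X-\dim\cO$. We write $f_S:X_S\to S$ for the restriction of $f$.

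Let $P$ be a simple equivariant perverse sheaf on $E$. Then $P_S=P|_S[-\dim\cO]$ is a semisimple perverse sheaf. It has a summand supported at $y$ if and only if $P$ has support $\overline\cO$.

For $L\subset T^*E$, put $L_S=\{(s,\eta|_N)\mid s\in S,\ (s,\eta)\in L\}$. Transversality gives $\Lambda_{f_S}=(\Lambda_f)_S$ and $\Ss(P_S)\subset\Ss(P)_S$.

\begin{lemma}\label{lem:slice}
Let $L\subset T^*E$ be a closed set of covectors conormal to the orbits, and let $(y,\xi)\in T^*_\cO$. Suppose that $L$ is contained in $T^*_\cO$ near $(y,\xi)$. Then no point $s\neq y$ of $S$ near $y$ satisfies $(s,\xi|_N)\in L_S$.
\end{lemma}

\begin{proof}
A form which vanishes on $\g s$ is determined by its restriction to $N$, continuously in $s\in S$. So if $s$ is close to $y$, a lift $(s,\eta)\in L$ of $(s,\xi|_N)$ is close to $(y,\xi)$. It then lies in $T^*_\cO$, whence $s\in\overline\cO\cap S$. The point $y$ is isolated in this set.
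\end{proof}

On $S$ we write $\phi_\xi$ for the vanishing cycles of $\xi-\xi(y)$.

\section{Covectors of weight one}\label{sec:weightone}

Let $\C^*$ act linearly on $Y=\bigoplus_kY_k$, with weight $k$ on $Y_k$. Let $f:X\to Y$ be an equivariant projective map with $X$ smooth, and put $K=\R f_*\Q_X$. A form $\xi$ of weight one vanishes on $Y_{\leq0}$, so $Y_{\leq0}\subset H=\ker\xi$.

\begin{proposition}\label{prop:key}
Let $y\in Y_0$, let $\xi$ have weight one, and suppose that $(y,\xi)\in\Lambda_f$. Then, for every open neighbourhood $U$ of $y$, the natural map
\begin{equation}\label{eq:key}
\rH^*_{Y_{\leq0}\cap U}(U,K)\longrightarrow\rH^*_{Y_{\leq0}\cap U}(H\cap U,\phi_\xi K)
\end{equation}
is non-zero. In particular, $y$ lies in the support of $\phi_\xi K$.
\end{proposition}

\begin{proof}
Put $g=\xi\circ f$. The critical points of $g$ in $f^{-1}(y)$ form a non-empty projective variety which is stable under $\C^*$. Choose a fixed point $p$ in it, and let $X_p$ be the connected component of $X^{\C^*}$ containing $p$. By \cite{BB}, the sets
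$$A^\circ=\{q\mid\lim_{t\to0}t\cdot q=p\},\qquad B^\circ=\{q\mid\lim_{t\to\infty}t\cdot q\in X_p\}$$
are smooth, irreducible and locally closed. Their tangent spaces at $p$ are $(T_pX)_{>0}$ and $(T_pX)_{\leq0}$. Let $A$ and $B$ be their closures, and put $a=\dim A$.

We first check that $A\cap B=\{p\}$. As $X$ is normal and projective over $Y$, it embeds equivariantly in $Y\times\mathbb P(W)$ for some representation $W$ of $\C^*$. Write $p=(y,[w])$ with $w\in W_m$. Then
$$A\subset(y+Y_{>0})\times\mathbb P(\C w\oplus W_{>m}),\qquad B\subset Y_{\leq0}\times\mathbb P(W_{\leq m}).$$
The two right-hand sides meet only in $p$. The intersection of $A$ and $B$ at $p$ is transversal.

Next, $g$ vanishes on both cycles. For $B$ this holds because $f(B)\subset Y_{\leq0}$. For $q\in A^\circ$, the orbit map extends to $\gamma:\C\to X$ with $\gamma(0)=p$, and $g(\gamma(t))=t\,g(q)$. Differentiating at $t=0$ gives $g(q)=dg_p(\gamma'(0))=0$.

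The cycle class of $B$ defines an element
$$\beta\in\rH^{2a}_{f^{-1}(Y_{\leq0}\cap U)}(f^{-1}(U),\Q)=\rH^{2a}_{Y_{\leq0}\cap U}(U,K).$$
The composite of \eqref{eq:key} with the map induced by $\phi_\xi K\to K|_H$ is the restriction to $g^{-1}(0)$. Since $A\subset g^{-1}(0)$, we can restrict further to $A\cap f^{-1}(U)$. The resulting class has support in $A\cap f^{-1}(Y_{\leq0})=A\cap f^{-1}(y)$, which is compact. Its integral over $A$ is the intersection number $A\cdot B=1$. So \eqref{eq:key} does not kill $\beta$.
\end{proof}

\section{Rigid modules}\label{sec:rigid}

In this section $E=E_V$, $G=G_V$, and $x=(y,\xi)$ is a rigid $\Pi$-module with $\cO=Gy$.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item There is a one-parameter subgroup of $G$ which fixes $y$ and for which $\xi$ has weight one. In particular, $\xi(y)=0$.
\item For every $G$-equivariant perverse sheaf $P$, the stalk $(\phi_\xi P)_y$ is concentrated in a single degree, which is independent of $P$. It is non-zero if $y$ lies in the support of $\phi_\xi P$.
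\end{enumerate}
\end{lemma}

\begin{proof}
(1) Scaling the covector preserves the dense orbit in $T^*_\cO$. So the stabilizer of $x$ in $G\times\C^*$ is an extension of $\C^*$ by the connected group $\mathrm{Aut}_\Pi(x)$. A maximal torus of this stabilizer maps onto $\C^*$. The kernel contains a maximal torus of $\mathrm{Aut}_\Pi(x)$ and centralizes it, hence equals it. A surjection of tori with connected kernel splits.

(2) The singular support of $P$ consists of covectors conormal to the orbits. So $\phi_\xi P$ is supported on the linear subspace $E_\xi=(\g\xi)^\perp$ of $E$. It is perverse and equivariant for the stabilizer $G_\xi$. We have
$$\dim G_\xi y=\dim Gx-\dim G\xi=\dim E-\dim G\xi=\dim E_\xi,$$
so $G_\xi y$ is open in $E_\xi$. On this orbit, $\phi_\xi P$ is a local system placed in degree $-\dim E_\xi$.
\end{proof}

For equioriented quivers of type $A$, the next statement is \cite[Theorem 4.2]{Dro}. The idea of exchanging the two summands of $x\oplus x$ inside a connected group is taken from there.

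\begin{proposition}\label{prop:unique}
Let $A$ and $B$ be simple $G$-equivariant perverse sheaves of geometric origin on $E$. If $(\phi_\xi A)_y$ and $(\phi_\xi B)_y$ are both non-zero, then $A\simeq B$.
\end{proposition}

\begin{proof}
Put $\hat V=V\otimes\C^2$ and $\hat E=E_{\hat V}$. The module $\hat x=(\hat y,\hat\xi)=x\oplus x$ is rigid, and is fixed by $\mathrm{SL}_2\subset G_{\hat V}$. Let $T\subset\mathrm{SL}_2$ be the diagonal torus, with $\rH_T^*(\mathrm{pt})=\Q[z]$ and fixed locus $\iota:E\times E\to\hat E$. Let $\sigma$ be an element of the normalizer of $T$ which is not in $T$. It exchanges the two factors of $E\times E$ and sends $z$ to $-z$.

We shall use localization in the following form. On the complement of the $T$-fixed locus in a variety, some power of $z$ vanishes in equivariant cohomology. So the cone of the restriction map from an equivariant complex to the fixed locus is killed by a power of $z$.

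For a $T$-equivariant complex $M$ on $E\times E$, define the graded $\Q[z^{\pm1}]$-module
$$\cN(M)=\rH^*_T\big((\phi_{\xi\oplus\xi}M)_{(y,y)}\big)[z^{-1}].$$
Let $\cN_{A,B}(M)\subset\cN(M)$ be the sum of the images of $\cN(A\boxtimes B)$ under all $T$-equivariant maps $A\boxtimes B\to M[k]$, for $k\in\mathbb Z$. Define $\cN_{B,A}(M)$ likewise. These graded submodules are functorial in $M$.

\emph{Step 1.} Let $P$ be a $G_{\hat V}$-equivariant perverse sheaf on $\hat E$. We claim that
\begin{equation}\label{eq:swap}
\cN_{A,B}(\iota^*P)=\cN_{B,A}(\iota^*P).
\end{equation}
By localization, $\cN(\iota^*P)=\rH_T^*((\phi_{\hat\xi}P)_{\hat y})[z^{-1}]$, compatibly with $\sigma$. By Lemma \ref{lem:rigid} for $\hat x$, the stalk is a vector space $\Phi$ in a single degree. It is equivariant for the connected group $\mathrm{SL}_2$. Thus $\cN(\iota^*P)=\Phi\otimes\Q[z^{\pm1}]$, and $\sigma$ acts only through $z\mapsto-z$. So $\sigma$ preserves every graded submodule. On the other hand, it carries $\cN_{A,B}$ to $\cN_{B,A}$. This proves \eqref{eq:swap}.

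\emph{Step 2.} Let $K=\R q_*\widetilde K$ be Lusztig's convolution of $A$ and $B$. Here $q$ is the projection to $\hat E$ from the variety of pairs $(v,U)$, where $U\subset\hat V$ is a $v$-stable graded subspace with the dimension vector of $V$. The complex $\widetilde K$ is obtained by evaluating $A$ on $U$ and $B$ on $\hat V/U$. By the equivariant Decomposition Theorem \cite{BL}, $K$ is a sum of shifted perverse sheaves. So \eqref{eq:swap} holds for $K$.

The $T$-fixed locus in $q^{-1}(E\times E)$ has a connected component $\{U=V\otimes e_1\}\simeq E\times E$, on which $\widetilde K$ restricts to $A\boxtimes B$. Restriction to this component is a map $\beta:\iota^*K\to A\boxtimes B$. By localization, there is a map $\alpha:A\boxtimes B\to\iota^*K[2m]$ with $\beta\alpha=z^m$, for some $m$. Therefore
$$\cN(A\boxtimes B)=\beta\,\cN_{A,B}(\iota^*K)=\beta\,\cN_{B,A}(\iota^*K)\subset\cN_{B,A}(A\boxtimes B).$$
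The left-hand side is non-zero by the Thom--Sebastiani theorem \cite{Mas}.

\emph{Step 3.} The torus $T$ acts trivially on $E\times E$, so
$$\Hom_T^*(B\boxtimes A,A\boxtimes B)=\Hom^*(B\boxtimes A,A\boxtimes B)\otimes\Q[z].$$
The vanishing cycle stalks of $B\boxtimes A$ and $A\boxtimes B$ at $(y,y)$ are concentrated in the same degree. Hence only $\Hom^0(B\boxtimes A,A\boxtimes B)\otimes\Q[z]$ can act non-trivially on them. By Step 2 this space is non-zero, and so $A\simeq B$.
\end{proof}

\section{Proof and discussion of the main results}

\subsection{Proof of the main results}\label{subsec:proof}

We have seen in Section \ref{subsec:disc} that supports are discriminants, so only the converses need proof.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $x=(y,\xi)$ be a rigid module with $y\in\cO$, and assume $x\in\Lambda_f$. Apply Proposition \ref{prop:key} to the one-parameter subgroup of Lemma \ref{lem:rigid}(1). It shows that $y$ lies in the support of $\phi_\xi A$ for some simple summand $A$ of $\R f_*\Q_X$. By Lemma \ref{lem:rigid}(2), $(\phi_\xi A)_y\neq0$.

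The same argument applies to an equivariant projective resolution of $\overline\cO$ which is an isomorphism over $\cO$. Near $y$, its direct image is a shift of $B=\IC(\overline\cO)$. Hence $(\phi_\xi B)_y\neq0$, and Proposition \ref{prop:unique} gives $A\simeq B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monomial}]
At a pair $(y,V^\bullet)$, the image of the derivative of $\pi_{\bi,\ba}$ is the sum of $\g y$ and the space of representations preserving $V^\bullet$. A form $\xi$ annihilates the first summand if and only if $(y,\xi)$ is a $\Pi$-module. It annihilates the second if and only if it preserves $V^\bullet$. Thus
\begin{equation}\label{eq:Lambda}
\Lambda_{\pi_{\bi,\ba}}=\{x\mid x\text{ is a $\Pi$-module and }\cF_{\bi,\ba}(x)\neq\emptyset\}.
\end{equation}
This set is closed and $G_V$-stable. So it contains a rigid module $x=(y,\xi)$ if and only if it contains $T^*_{G_Vy}$. A nilpotent module has a flag of some type, and both assertions follow from Theorem \ref{thm:rigid}.
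\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conical}]
Clearly (2) implies (3). Assume (3), and choose the complement $N$ of Section \ref{sec:slices} to be stable under the one-parameter subgroup. This subgroup contracts $y+N$ to $y$, so $S=y+N$. We identify $S$ with $N$ and apply Proposition \ref{prop:key} to $f_S$. Since $N_{\leq0}=0$, we find a simple summand $P'$ of $\R f_{S*}\Q$ for which
$$\rH^*_{\{y\}}(P')\longrightarrow\rH^*_{\{y\}}(\phi_\xi P')$$
is non-zero.

Apply Lemma \ref{lem:slice} to $L=\Ss(\R f_*\Q_X)$. It shows that, near $y$, the perverse sheaf $\phi_\xi P'$ is supported at $y$. So the target is concentrated in degree $0$. If $P'$ were not supported at $y$, the source would vanish in degrees $\leq0$. Hence $P'$ is supported at $y$, and $\overline\cO$ is a support of $f$.
\end{proof}

\subsection{Weights of simple modules}\label{subsec:weights}

Let $Q$ have no loops, and consider its quiver Hecke algebra in characteristic zero. The simple modules $L_b$ are indexed by the canonical basis. The dimension of the weight space $e(\bi)L_b$ is the total multiplicity of $b$ in $E_{i_1}\cdots E_{i_m}$ \cite{VV}. Corollary \ref{cor:monomial} therefore reads as follows.

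\begin{corollary}
For a rigid nilpotent module $x$, the weights of $L_{b_x}$ are exactly the types of the composition series of $x$.
\end{corollary}

In type $A$, the $L_b$ correspond to simple modules over affine Hecke algebras \cite{Ari}. The corollary then lists the exponents of the minimal Jacquet module of the irreducible representation of a $p$-adic general linear group attached to any rigid multisegment.

For acyclic $Q$, the cluster monomials of the unipotent cells are the functions $\varphi_x$ attached to certain rigid modules $x$ \cite{GLS1}. The value of $\varphi_x$ on a monomial is the Euler characteristic $\chi(\cF_{\bi,\ba}(x))$.

\begin{corollary}
If $\varphi_x$ is a cluster monomial, then every non-empty variety $\cF_{\bi,\ba}(x)$ has positive Euler characteristic.
\end{corollary}

\begin{proof}
By \cite{GLS3,KKKO}, $\varphi_x$ is the specialization of a dual canonical basis element $b^*$. So $\chi(\cF_{\bi,\ba}(x))$ is the total multiplicity of $b$ in $E_\bi^{(\ba)}$, and it suffices to show that $b=b_x$.

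Fix a sequence $\bi$ containing every vertex infinitely often. A canonical basis element is determined by its string parameter, which is the lexicographically largest $\ba$ such that it occurs in $E_\bi^{(\ba)}$. For the largest $\ba$ with $\cF_{\bi,\ba}(x)\neq\emptyset$, this variety is a point. So this $\ba$ is the string parameter of $b$. By Corollary \ref{cor:monomial}, it is also that of $b_x$.
\end{proof}

The analogous statement for quiver Grassmannians of rigid representations of acyclic quivers follows from the vanishing of their odd cohomology; see \cite{CEFR}. Those varieties are smooth, whereas the $\cF_{\bi,\ba}(x)$ need not be.

\subsection{The nilpotent cone}\label{subsec:nilp}

\begin{corollary}
Let $X$ be smooth, and let $f:X\to\mathfrak{gl}_n$ be a projective map with nilpotent image. Suppose that $f$ is equivariant for $\mathrm{GL}_n\times\C^*$, where $\C^*$ acts on $\mathfrak{gl}_n$ by scalar multiplication. Then every orbit closure in the image of $f$ is a support.
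\end{corollary}

\begin{proof}
Let $y\in f(X)$ have orbit $\cO$. Choose a Jordan basis $v_{a,k}$, where $1\leq k\leq\mu_a$, with $yv_{a,k}=v_{a,k+1}$. Put $\lambda(t)v_{a,k}=t^{-k}v_{a,k}$. The one-parameter subgroup $(\lambda(t),t)$ fixes $y$.

The conormal space at $y$ is the centralizer of $y$. It is spanned by the maps $\eta$ which commute with $y$, send one $v_{a,1}$ to some $v_{b,l}$, and kill the other blocks. Such a form satisfies $\eta(t\cdot v)=t^l\eta(v)$. So the weights on the normal space are positive. Let $\xi$ act on the Jordan blocks by distinct scalars. It has weight one.

Suppose that $(y',\xi')$ is a commuting pair near $(y,\xi)$, with $y'$ nilpotent. Grouping the eigenvalues of $\xi'$ splits $\C^n$ into $y'$-stable subspaces of dimensions $\mu_a$. Hence $y'\in\overline\cO$. It follows that $(y,\xi)$ lies on the conormal variety of no other nilpotent orbit.

Finally, let $T$ be the torus acting by scalars on the blocks, and let $p\in f^{-1}(y)$ be a fixed point. The function $\xi\circ f$ is $T$-invariant. It vanishes on $X^T$, since $f(X^T)$ consists of block diagonal nilpotent matrices. So $p$ is a critical point, and Theorem \ref{thm:conical} applies.
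\end{proof}

\subsection{Motzkin paths}\label{subsec:motzkin}

The main step in \cite{FR} is a degree estimate, showing that every Motzkin path contributes to the monomial of the linear degenerations. Theorem \ref{thm:conical} gives a geometric proof of this.

The canonical basis does not depend on the orientation \cite{Lus}, so we may use the quiver $1\leftarrow\cdots\leftarrow n$, with $\dim V_i=n+1$. The map then becomes the projection from the variety of pairs $(\eta,U)$, where $\eta$ is a representation, $\dim U_i=i$, and $\mathrm{im}\,\eta\subset U\subset\ker\eta$.

Let $\eta_0$ be a complex in which $V_{i+1}\to V_i$ has rank $x_i$, and put $x_0=x_n=0$. Its homology $H$ has dimensions $h_i=n+1-x_i-x_{i-1}$. On a normal slice at $\eta_0$, the square-zero points are the sums of $\eta_0$ and a complex on $H$. So the restricted map is the map of the same kind for $H$, with subspaces of dimensions $e_i=i-x_i$.

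Apply Theorem \ref{thm:conical} to the origin of $E_H$ and the scalar action. The orbit closure of $\eta_0$ is a support if and only if every representation $H_1\to\cdots\to H_n$ has a subrepresentation of dimension $e$. For a Motzkin path $(x_i)$, we have $0\leq e_i\leq h_i$ and $e_i\leq e_{i+1}$. Such a subrepresentation can then be chosen from left to right.

\subsection{Remarks}\label{subsec:remarks}

\begin{itemize}
\item Proposition \ref{prop:key} needs no rigidity. Suppose that $V$ has a $\mathbb Z$-grading for which $y$ has degree $0$ and $\xi$ has degree $-1$. Then the module $x=(y,\xi)$ lies in $\Ss(\R\pi_{\bi,\ba*}\Q)$ if and only if $\cF_{\bi,\ba}(x)\neq\emptyset$. So Lusztig's estimate of the singular support \cite[\S13]{Lus} is sharp at all such modules.

\item Neither assumption on the weights in Theorem \ref{thm:conical} can be dropped. The map $t\mapsto t^2$ has no non-zero form of weight one. The finite map $(u,v)\mapsto(uv,u^2,v^2)$ is equivariant for the weights $(1,2,0)$, and the first coordinate satisfies the second assumption. In both cases the origin is a discriminant but not a support.

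\item The example of Section \ref{sec:D7} comes from a M\"obius band in the quiver of a reduced word. In type $A$ these quivers are planar, so the construction has no direct analogue there. It remains open whether all discriminants of Lusztig's maps are supports in type $A$. A positive answer would determine the weights of all simple modules over affine Hecke algebras of type $A$ with generic parameter.
\end{itemize}

\section{An example in type $D_7$}\label{sec:D7}

We construct a general module which has finitely many flags of each of two types, such that the two varieties $\widetilde\cF$ have dimensions of opposite parity.

\subsection{Flags and quiver Grassmannians}

Label the edges of the diagram as $13,23,34,45,56,67$. Let $\bi$ be the concatenation of twelve blocks, alternately $(3,5,7)$ and $(1,2,4,6)$. This is a reduced word for the longest element of the Weyl group. We drop it from the notation for flags.

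Let $\Gamma$ be the quiver whose vertices are the pairs $v=(k,k')$ of positions of consecutive occurrences of a letter. We write $v=i_s$ if these are the occurrences of $i$ in the blocks $s-1$ and $s+1$. The arrows are $i_{s+2}\to i_s$, and $i_s\to j_{s+1}$ for adjacent letters $i\sim j$. Put
$$\delta_v=\epsilon_{k'}-\epsilon_k\in\mathbb Z^{42},\qquad g_v(\ba)=-a_k-a_{k'}+\sum_{k<l<k',\ i_l\sim i_k}a_l,$$
where the $\epsilon_k$ are the unit vectors.

The word $\bi$ defines a rigid $\Pi$-module $T=\Pi\oplus\bigoplus_vT_v$, denoted $V_\bi$ in \cite{GLS2}. Let $W$ be its syzygy, let $J$ be the opposite of the stable endomorphism algebra of $W$, and put $\Psi=\Ext^1_\Pi(W,-)$. The stable category of $\Pi$-modules is $2$-Calabi--Yau. So $\Psi(T_v)$ is the indecomposable injective $J$-module $I_v$, and $\Psi$ is full on $\mathrm{add}\,T$. We use three known facts.

\begin{enumerate}
\item[(a)] The algebra $J$ is the Jacobian algebra of $\Gamma$, for a potential which is a signed sum of all triangles \cite[\S6]{BIRS}. Reversing all arrows would not affect what follows.
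\item[(b)] For a $\Pi$-module $x$, let $\ba^-(x)$ be the lexicographically largest type of a flag in $x$. Then $\cF_\ba(x)\simeq\Gr_e(\Psi x)$ for $\ba=\ba^-(x)+\sum_ve_v\delta_v$ \cite[Theorem 1]{GLS2}.
\item[(c)] Let $0\to x\to T^0\to T^1\to0$ be exact, with $T^0,T^1\in\mathrm{add}\,T$. Then $g_v(\ba^-(x))$ is the multiplicity of $T_v$ in $T^1$ minus its multiplicity in $T^0$. This is the equality of the terms for $e=0$ in the Chamber Ansatz and in the cluster character \cite[Theorems 3 and 4]{GLS2}.
\end{enumerate}

In the situation of (c), we have $\Psi x=\ker(\Psi T^0\to\Psi T^1)$, because the stable space $\underline{\Hom}(W,T^1)=\Ext^1_\Pi(T,T^1)$ vanishes.

The next lemma is also known \cite{GLS2,Pla}. We include its short proof.

\begin{lemma}\label{lem:generic}
Let $T^0,T^1\in\mathrm{add}\,T$ admit a surjection $T^0\to T^1$. The kernels of the surjections in any dense open subset of $\Hom_\Pi(T^0,T^1)$ fill a dense subset of one conormal variety $T^*_\cO$.
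\end{lemma}

\begin{proof}
The variety of $\Pi$-modules on $V$ is the union of the finitely many $T^*_\cO$, each of dimension $\dim E_V$. Let $x$ be the kernel of a surjection. Varying the surjection gives a space $D\subset\Ext^1(x,x)$ of first order deformations of $x$.

Since $T$ is rigid, $\Hom(T^0,T^1)$ maps onto $\Hom(x,T^1)$ and onto $\Ext^1(T^0,x)$. So $D$ is both the kernel of $\Ext^1(x,x)\to\Ext^1(x,T^0)$ and the image of $\Ext^1(T^0,x)\to\Ext^1(x,x)$. These two maps are dual to each other. Hence $\dim D=\frac12\dim\Ext^1(x,x)$. By \eqref{eq:CB}, the kernels form an irreducible family of dimension $\dim E_V$.
\end{proof}

\subsection{A M\"obius band}

Consider the full subquiver of $\Gamma$ on the set
$$\Sigma=\{1_5,1_7,\ 2_7,2_9,\ 3_4,3_6,3_8,3_{10},\ 4_3,4_5,4_9,4_{11},\ 5_4,5_6,5_8,5_{10},\ 6_5,6_7,6_9\}.$$
It has $19$ vertices, $38$ arrows and $19$ triangles. In cyclic order, the triangles are
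\begin{gather*}
3_43_61_5,\quad 3_61_51_7,\quad 3_63_81_7,\quad 3_63_82_7,\quad 3_82_72_9,\quad 3_83_{10}2_9,\quad 3_83_{10}4_9,\\
3_{10}4_94_{11},\quad 4_94_{11}5_{10},\quad 4_95_85_{10},\quad 5_85_{10}6_9,\quad 5_86_76_9,\quad 5_65_86_7,\\
5_66_56_7,\quad 5_45_66_5,\quad 4_55_45_6,\quad 4_34_55_4,\quad 3_44_34_5,\quad 3_43_64_5.
\end{gather*}
The $j$-th triangle shares an arrow $z_j$ with the next one, and has one arrow $c_j$ which lies in no other triangle of the list. The arrows $c_j$ form a single cycle $C$ through all of $\Sigma$:
$$3_4,1_5,1_7,3_8,4_9,5_8,5_6,4_5,3_6,2_7,2_9,3_{10},4_{11},5_{10},6_9,6_7,6_5,5_4,4_3.$$
This cycle has six sinks and six sources.

Let $I^+$ be the sum of the $I_v$ over the sinks of $C$, and $I^-$ the sum over its sources. Let $e$ be the dimension vector which is $1$ on $\Sigma$ and $0$ elsewhere.

\begin{lemma}\label{lem:finite}
For a general $h\in\Hom_J(I^+,I^-)$, the variety $\Gr_e(\ker h)$ is finite and non-empty.
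\end{lemma}

\begin{proof}
By (a), the $J$-modules of dimension $e$ form the variety $R\subset\C^{38}$ defined by
$$z_{j-1}z_j=0,\qquad c_jz_{j-1}\pm c_{j+1}z_{j+1}=0\qquad(j\in\mathbb Z/19).$$
Suppose that exactly $r$ of the $z_j$ are non-zero. No two of them are consecutive. Each non-zero $z_j$ imposes a non-trivial linear equation on $(c_{j+1},c_{j+2})$, and these $r$ pairs are disjoint. Hence $\dim R\leq19$.

For $Y\in R$, both spaces $\Hom_J(Y,I^\pm)$ have dimension $6$. The base change group has dimension $19$, so $\dim\Gr_e(I^+)\leq6$. For $Y\in\Gr_e(I^+)$, the equation $h|_Y=0$ imposes six independent linear conditions on $h$, because $I^-$ is injective. So a general $h$ kills only finitely many $Y$.

The path algebra $\C C$ is a quotient of $J$. The largest $\C C$-submodules $I'^\pm\subset I^\pm$ are the corresponding sums of injective $\C C$-modules. Thus $I'^-$ is the sum of the simple modules at the sources, while $I'^+$ has dimension $2$ at the sources and $1$ at the other vertices of $C$. There is a surjection $I'^+\to I'^-$, and it extends to $I^+\to I^-$. So a general $h$ maps $I'^+$ onto $I'^-$, and $\ker h\cap I'^+$ has dimension vector $e$.
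\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D7}]
Let $T^1$ be the sum of the $T_v$ over the sources of $C$. Let $T^0$ be the sum over the sinks, together with a projective cover of $T^1$. Let $\cO$ be the orbit of Lemma \ref{lem:generic}, and let $x=(y,\xi)$ be a general point of $T^*_\cO$. Put
$$\ba^-=\ba^-(x),\qquad\ba=\ba^-+\sum_{v\in\Sigma}\delta_v.$$
By (b) and Lemma \ref{lem:finite}, both $\cF_{\ba^-}(x)$ and $\cF_\ba(x)$ are finite and non-empty. By \eqref{eq:Lambda}, $\overline\cO$ is a discriminant of $\pi_{\ba^-}$ and of $\pi_\ba$. Suppose that it is a support of both. We compare the dimensions
$$d(\bb)=\dim\widetilde\cF_\bb=\sum_{k<l,\ i_k=i_l}b_kb_l+\sum_{k<l,\ i_k\to i_l}b_kb_l$$
for $\bb=\ba^-$ and $\bb=\ba$.

Restrict $\pi_\bb$ to the slice $S$ of Section \ref{sec:slices}. The module $x$ lies on the conormal variety of no other orbit. By Lemma \ref{lem:slice}, the critical points of $\xi\circ\pi_\bb$ on $\pi_\bb^{-1}(S)$ near the fibre over $y$ form the finite set $\cF_\bb(x)$. A perverse sheaf with finite support lives in degree $0$. So the vanishing cycle stalk at $y$ of $(\R\pi_{\bb*}\Q)|_S[d(\bb)-\dim\cO]$ is concentrated in degree $0$. It follows that $\IC(\overline\cO)$ is a summand of $\R\pi_{\bb*}\Q[d(\bb)]$ without any shift.

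We obtain a non-zero map $\R\pi_{\ba*}\Q\to\R\pi_{\ba^-*}\Q$ of degree $d(\ba^-)-d(\ba)$. The maps of all degrees between these complexes form the Borel--Moore homology of $\widetilde\cF_\ba\times_{E_V}\widetilde\cF_{\ba^-}$, up to an even shift \cite[8.6]{CG}. This variety is paved by vector bundles over Bruhat cells, so it has no odd homology. Therefore $d(\ba)\equiv d(\ba^-)\pmod2$.

We now compute the parity directly. Put $\langle\bb,\bb'\rangle=d(\bb+\bb')-d(\bb)-d(\bb')$. The formula for $d$ gives
$$d(\delta_v)=-1,\qquad\langle\bb,\delta_v\rangle\equiv g_v(\bb)\pmod2.$$
For $v\neq w$, the number $g_v(\delta_w)$ is odd exactly when $v$ and $w$ are joined by an arrow. By (c), $\sum_{v\in\Sigma}g_v(\ba^-)=6-6=0$. Counting the vertices and the arrows on $\Sigma$, we find
$$d(\ba)-d(\ba^-)\equiv0+19+38\equiv1\pmod2.$$
This is a contradiction. So $\overline\cO$ fails to be a support of one of the two maps.
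\end{proof}

\end{document}
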